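# The passive imaging formula from a Lyapunov equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colin de Verdière showed that the correlation of a damped semiclassical wave driven by noise is the propagator composed with an explicit pseudodifferential operator, up to a Hilbert–Schmidt error $O(\varepsilon^{\alpha-d/2})$. We give a short proof. The exact operator solves a Lyapunov equation, its proposed symbol solves a transport equation, and it suffices to compare the two equations. The proof uses no version of Egorov's theorem and no functional calculus.

## 1. The theorem

Let $X$ be a compact manifold without boundary, or $\mathbb R^d$, or more generally a Riemannian manifold of bounded geometry, of dimension $d$. We identify functions with half-densities by means of the given smooth measure.

Fix a uniformly locally finite cover by normal coordinate balls $U_j$ of equal radius. Choose real cutoffs $\chi_j$, supported in the concentric half-size balls, with uniformly bounded derivatives and $\sum\chi_j^2=1$ (see [10]). Let $S^m$ be the class of symbols satisfying $|\partial_x^\mu\partial_\xi^\nu p|\le C_{\mu\nu}\langle\xi\rangle^{m-|\nu|}$ uniformly in these charts. Put
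$$\operatorname{Op}(p)=\sum_j\chi_j\,p_j^w\,\chi_j ,$$
where $p_j^w$ is the $\varepsilon$-Weyl quantization in the chart $U_j$. On $\mathbb R^d$ one may use plain Weyl quantization instead. The formal adjoint of $\operatorname{Op}(p)$ is $\operatorname{Op}(\bar p)$.

Following [1, §5.1], consider
$$\partial_tu+Au=f,\qquad A=\frac i\varepsilon P,\qquad P=\operatorname{Op}(H_0+\varepsilon H_1),\qquad \Omega(t)=e^{-tA},$$
under these hypotheses.

- **(H1)** $H_0,H_1\in S^m$. The symbol $H_0$ is real and tends to $+\infty$ as $|\xi|\to\infty$, uniformly in $x$. The undamped operator $\operatorname{Op}(H_0+\varepsilon\operatorname{Re}H_1)$ is self-adjoint on a domain containing $C_c^\infty(X)$.
- **(H2)** The damping $\gamma=-\operatorname{Im}H_1$ lies in $S^0$, and $\gamma\ge k>0$.
- **(H3)** The source $f$ is the image of white noise on $X\times\mathbb R$ under the Fourier multiplier in time $L_\omega=\operatorname{Op}(l_\omega)$, with $\omega=-i\varepsilon\partial_t$. Here $l_\omega(x,\xi)=l(x,\xi,\omega)$, and the Fourier transform of $l$ in $\omega$ lies in $C_c^\infty\big(T^*X\times(-r/2,r/2)\big)$.

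The preprint [1] leaves the conditions at infinity partly implicit. Its journal version [2] takes $X$ compact, $\Omega$ a group, and $l$ rapidly decreasing. Section 5 covers wider readings of [1], namely unbounded damping and symbols $l$ that do not decay in $\omega$.

The causal solution and its correlation are
$$u(t)=\int_0^\infty\Omega(s)f(t-s)\,ds,\qquad \hat C(\tau)=\mathbb E\big[u(t)\otimes u(t-\tau)^*\big].$$
As in [1], ergodicity of the noise identifies this expectation with the time average. Let $\phi_t$ be the Hamiltonian flow of $H_0$, and set
$$q(x,\xi)=|l|^2\big(x,\xi,-H_0(x,\xi)\big),\qquad
\pi_T=\int_{-T}^0\exp\Big(2\int_t^0\operatorname{Im}H_1\circ\phi_s\,ds\Big)\,q\circ\phi_t\,dt .$$

**Theorem.** *There are $C,\beta>0$ with the following property. For each small $\varepsilon$ there is an operator $\Pi$ such that $\hat C(\tau)=\Omega(\tau)\Pi$ for all $\tau>r\varepsilon$, and*
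$$\|\Pi-\operatorname{Op}(\pi_T)\|_{\rm HS}\le C\varepsilon^{-d/2}\big(\varepsilon^\beta+e^{-2kT}\big)\qquad\text{for all }T\in[0,\infty].\tag{1}$$
*For fixed $\tau>0$ we have $\|\hat C(\tau)\|_{\rm HS}=O(\varepsilon^{-d/2})$, and this is the exact order unless $q\equiv0$.*

Taking $T=c|\log\varepsilon|$ gives the main theorem of [1], its Theorem 3:
$$\Pi=\operatorname{Op}(\pi_T)+R,\qquad \|R\|_{\rm HS}=O(\varepsilon^{\alpha-d/2}),\qquad\alpha=\min(\beta,2kc).$$

## 2. Previous work and what is new

The theorem is due to Colin de Verdière [1]. Beyond the basic symbol calculus and Gårding's inequality, his proof uses three tools:

1. the Egorov theorem up to the Ehrenfest time, due to Bouzouina and Robert [4];
2. a factorization $\Omega(t)=U(t)Y(t)$ with $U$ unitary, together with an order-by-order construction of $Y(t)$ as a pseudodifferential operator for logarithmic times;
3. the functional calculus of elliptic self-adjoint pseudodifferential operators.

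The journal version [2] also relies on a long-time Egorov theorem (its Appendix C), and the survey [3] refers to [2] for the proof. I know of no other proof. Non-self-adjoint long-time Egorov theorems, due to Rivière and to Léautaud (see [5, §4.2]), combine statements of types 1 and 2. Citing them would move the work without removing it.

**What is new** is a proof that needs none of the three tools. It never describes the propagator or an evolved observable over long times, and it needs no symbol class with $\varepsilon$-dependent derivative losses. Tools 1 and 2 are replaced by the single identity (9), and tool 3 by the fundamental theorem of calculus. The estimate also holds for every $c>0$, and for the $\varepsilon$-independent symbol $\pi_\infty$.

Step 1 below and the energy estimate (2) are elementary computations from [1], repeated for completeness. The Lyapunov equation for a stationary covariance is classical. So is the principle that stability and consistency give convergence [7], which also underlies the usual proofs of Egorov's theorem. Galkowski and Zworski [6] use this principle in Hilbert–Schmidt norm for time-dependent problems. Here it is applied once, to the stationary equation.

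## 3. The standard calculus

Write $\|B\|_2=(2\pi\varepsilon)^{d/2}\|B\|_{\rm HS}$. From now on, **$O(\cdot)$ in an operator identity refers to this norm.**

Choose $E$ so that $\Sigma=\{H_0\le E\}$ contains the supports of all the $l_\omega$. The set $\Sigma$ is invariant under the flow, and $|\xi|$ is bounded on it. Hence $H_0$, $H_1$ and all their derivatives are bounded on $\Sigma$. Put
$$\mathcal A=\{a\in C_c^\infty(T^*X):\operatorname{supp}a\subset\Sigma\},\qquad |a|_N=\sum_j\|a\|_{C^N(T^*U_j)} .$$
For compact $X$ this is just the $C^N$ norm. Our convention is $\{p,a\}=\partial_\xi p\cdot\partial_xa-\partial_xp\cdot\partial_\xi a$.

**Lemma.** *There is an $N$ such that, for $p\in S^m$ and $a\in\mathcal A$:*

- **(a)** $\|\operatorname{Op}(a)\|_2\le C\|a\|_{L^2}$, *and* $\|\operatorname{Op}(a)\|_2\to\|a\|_{L^2}$ *as* $\varepsilon\to0$ *for fixed $a$;*
- **(b)** $\operatorname{Op}(p)\operatorname{Op}(a)=\operatorname{Op}(pa)+O(\varepsilon|a|_N)$;
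- **(c)** $\frac i\varepsilon[\operatorname{Op}(p),\operatorname{Op}(a)]=\operatorname{Op}(\{p,a\})+O(\varepsilon|a|_N)$.

*The constants in (b) and (c) are bounded by a fixed seminorm of $p$.*

These are Plancherel's theorem and the textbook product and commutator rules. They involve no dynamics, and the appendix derives this form from the usual one. By (a), $\operatorname{Op}$ extends to $L^2$ limits of such symbols, which gives meaning to $\operatorname{Op}(\pi_\infty)$.

We also use $L^2$ boundedness and Gårding's inequality [8, Ch. 4]: if $\gamma\in S^0$ and $\gamma\ge k$, then $k/2\le\operatorname{Op}(\gamma)\le C$ for small $\varepsilon$. On $X$, apply the Euclidean statements in each chart and sum, using $\sum\chi_j^2=1$.

The operator $A$ is a skew-adjoint operator plus the bounded operator $\operatorname{Op}(\gamma)$, so $\Omega$ is a group. Along its orbits, $\frac d{dt}\|v\|^2=-2\langle\operatorname{Op}(\gamma)v,v\rangle$. Therefore
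$$\|\Omega(t)\|\le e^{-kt/2},\qquad\|\Omega(-t)\|\le e^{Ct}\qquad(t\ge0).\tag{2}$$
In particular,
$$\mathcal I(B):=\int_0^\infty\Omega(s)B\,\Omega(s)^*ds\qquad\text{satisfies}\qquad\|\mathcal I(B)\|_2\le k^{-1}\|B\|_2.\tag{3}$$

## 4. Proof of the theorem

### Step 1. The exact formula

The covariance of the source is
$$K(t)=\mathbb E\big[f(s+t)\otimes f(s)^*\big]=\frac1{2\pi\varepsilon}\int e^{it\omega/\varepsilon}L_\omega L_\omega^*\,d\omega .$$
By (H3), it is $O(1/\varepsilon)$ and vanishes for $|t|\ge r\varepsilon$. The definition of $u$ gives
$$\hat C(\tau)=\int_0^\infty\!\!\int_0^\infty\Omega(s')\,K(\tau+s-s')\,\Omega(s)^*\,ds'\,ds.\tag{4}$$
If $\tau>r\varepsilon$, then for each $s$ the variable $t=\tau+s-s'$ runs over the whole support of $K$. Hence
$$\hat C(\tau)=\Omega(\tau)\Pi,\qquad\Pi=\mathcal I(F),\qquad F=\int\Omega(-t)K(t)\,dt .$$

### Step 2. The source term: $F=\operatorname{Op}(q)+O(\varepsilon)$

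Let $a\in\mathcal A$ and $a_\sigma=e^{i\sigma H_0}a$. For $\sigma$ in a bounded interval, $|a_\sigma|_N\le C|a|_N$, and $e^{i\sigma P}=\Omega(-\varepsilon\sigma)$ is uniformly bounded. By (a) and (b),
$$\frac d{d\rho}\Big(e^{i\rho P}\operatorname{Op}(a_{\sigma-\rho})\Big)
=ie^{i\rho P}\Big(P\operatorname{Op}(a_{\sigma-\rho})-\operatorname{Op}(H_0a_{\sigma-\rho})\Big)=O(\varepsilon|a|_N).$$
Integrating from $\rho=0$ to $\rho=\sigma$ gives
$$e^{i\sigma P}\operatorname{Op}(a)=\operatorname{Op}(e^{i\sigma H_0}a)+O(\varepsilon|a|_N).\tag{5}$$

All seminorms of $l_\omega$ decrease rapidly in $\omega$, so (b) gives $L_\omega L_\omega^*=\operatorname{Op}(|l_\omega|^2)+O(\varepsilon\langle\omega\rangle^{-2})$. Put $t=\varepsilon\sigma$ in the definition of $F$. By (5) and Fourier inversion,
$$
\begin{aligned}
F&=\frac1{2\pi}\int_{-r}^r\!\int e^{i\sigma\omega}e^{i\sigma P}L_\omega L_\omega^*\,d\omega\,d\sigma\\
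&=\operatorname{Op}\Big(\frac1{2\pi}\int_{-r}^r\!\int e^{i\sigma(\omega+H_0)}|l_\omega|^2\,d\omega\,d\sigma\Big)+O(\varepsilon)
=\operatorname{Op}(q)+O(\varepsilon).
\end{aligned}
$$

### Step 3. The Lyapunov equation

Let $a\in\mathcal A$ be real, and let $Q=\operatorname{Op}(a)$. This operator is self-adjoint and maps $L^2$ into the domain of $A$. Define
$$\mathcal DQ=AQ+QA^*,\qquad Da=\{H_0,a\}+2\gamma a,$$
where $QA^*$ stands for its bounded extension $(AQ)^*$.

On the domain of $A^*$, the derivative of $\Omega(s)Q\Omega(s)^*$ is $-\Omega(s)(\mathcal DQ)\Omega(s)^*$. Integrating over $s\ge0$ gives
$$Q=\mathcal I(\mathcal DQ).\tag{6}$$
Moreover,
$$\mathcal DQ=\tfrac i\varepsilon[\operatorname{Op}(H_0),Q]+i\operatorname{Op}(H_1)Q+\big(i\operatorname{Op}(H_1)Q\big)^*.$$
Since $\operatorname{Re}(iH_1)=\gamma$, rules (b) and (c) give
$$\mathcal D\operatorname{Op}(a)=\operatorname{Op}(Da)+O(\varepsilon|a|_N).\tag{7}$$

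We apply this to $a=\pi_T$ with $T<\infty$. Write $\pi_T=\int_0^TV_tq\,dt$, where
$$V_ta=\exp\Big(-2\int_{-t}^0\gamma\circ\phi_s\,ds\Big)\,a\circ\phi_{-t}$$
is the semigroup on $\mathcal A$ that solves $\partial_tV_ta=-DV_ta$. Then
$$D\pi_T=q-V_Tq,\qquad\|V_tq\|_{L^2}\le e^{-2kt}\|q\|_{L^2},\qquad|\pi_T|_N\le Ce^{\Lambda T}\tag{8}$$
for some $\Lambda>0$. The first statement follows by integrating in $t$. The second holds because $\phi_t$ preserves volume and $\gamma\ge k$.

For the third, recall that $\gamma$ and the Hamiltonian vector field are bounded on $\Sigma$ with all their derivatives. For $|t|\le1$, the flow therefore moves points of $\Sigma$ a bounded distance and has bounded derivatives there. So there is a $\Lambda>0$ with $|V_ta|_N\le e^\Lambda|a|_N$ for all $a\in\mathcal A$ and $0\le t\le1$. Iterating gives $|V_tq|_N\le e^{\Lambda(t+1)}|q|_N$, and we integrate in $t$.

Now combine (6), (7), (8) and Step 2:
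$$\boxed{\;\Pi-\operatorname{Op}(\pi_T)=\mathcal I\big(F-\mathcal D\operatorname{Op}(\pi_T)\big)=\mathcal I\big(\operatorname{Op}(V_Tq)+O(\varepsilon e^{\Lambda T})\big).\;}\tag{9}$$
By (3), (a) and (8),
$$\|\Pi-\operatorname{Op}(\pi_T)\|_2\le C\big(e^{-2kT}+\varepsilon e^{\Lambda T}\big).$$
At $T_0=|\log\varepsilon|/(2k+\Lambda)$ both terms equal $\varepsilon^\beta$, where $\beta=2k/(2k+\Lambda)$. This proves (1) for $T\le T_0$. For $T_0<T\le\infty$, (8) gives $\|\pi_T-\pi_{T_0}\|_{L^2}\le C\varepsilon^\beta$, and (1) follows from (a).

Finally, let $\varepsilon\to0$ and then $T\to\infty$ in (1). By (a), $\|\Pi\|_2\to\|\pi_\infty\|_{L^2}$, which is positive unless $q\equiv0$. By (2),
$$e^{-C\tau}\|\Pi\|_2\le\|\hat C(\tau)\|_2\le\|\Pi\|_2 .$$
This gives the order of $\|\hat C(\tau)\|_{\rm HS}$ and completes the proof. ∎

## 5. Wider readings of the hypotheses

This section is not needed for the theorem as stated above.

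### Unbounded damping

If $\gamma\ge k$ lies only in $S^m$, then $\Omega(-t)$, which occurs in the definition of $\Pi$ in [1], need not exist. Assume instead, as in the general model of [1, §1.1], that $\Omega$ is a strongly continuous semigroup with $\|\Omega(t)\|\le Ce^{-\kappa t}$, where $C$ and $\kappa>0$ are independent of $\varepsilon$. Then
$$\hat C(\tau)=\Omega(\tau)\operatorname{Op}(\pi_T)+O(\varepsilon^\beta+e^{-2kT}),\qquad\text{uniformly in }\tau\ge0 .$$

To see this, take $\tau=0$ in (4) and split the integral along $s'=s$. This gives
$$\hat C(0)=\mathcal I(G+G^*),\qquad G=\int_{-\infty}^0\Omega(-t)K(t)\,dt,$$
which involves only forward propagation. Step 2, restricted to $\sigma\le0$, gives $G+G^*=\operatorname{Op}(q)+O(\varepsilon)$. Step 3 then proves (1) with $\hat C(0)$ in place of $\Pi$.

For general $\tau$, the region $s'\ge\tau$ in (4) contributes $\Omega(\tau)\hat C(0)$. On the remaining region the integrand is $O(1/\varepsilon)$ and is supported in a triangle of area $(r\varepsilon)^2/2$, so it contributes $O(\varepsilon)$.

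### Symbols that do not decay in $\omega$

Keep (H1), (H2) and the support condition in (H3), but assume only that all $(x,\xi)$-derivatives of $l$ are $O(\langle\omega\rangle^M)$. This includes noise that is white in time. Correlations are now understood as distributions in $\tau$. The theorem still holds.

Choose $\psi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-r,r]$, and define
$$Z_\omega(\sigma)=e^{i\sigma P}L_\omega L_\omega^*-\operatorname{Op}(e^{i\sigma H_0}|l_\omega|^2),$$
$$F=\operatorname{Op}(q)+\frac1{2\pi}\int\Big(\int e^{i\sigma\omega}\psi(\sigma)Z_\omega(\sigma)\,d\sigma\Big)d\omega.\tag{10}$$
Under (H3) this is the operator $F$ of Step 1. The product rule with several factors (see the appendix) gives
$$P^nL_\omega L_\omega^*=\operatorname{Op}(H_0^n|l_\omega|^2)+O(\varepsilon\langle\omega\rangle^{2M}).$$
By (5), $\partial_\sigma^nZ_\omega=O(\varepsilon\langle\omega\rangle^{2M})$ on $\operatorname{supp}\psi$ for every $n$. Integration by parts shows that the inner integral in (10) is $O(\varepsilon\langle\omega\rangle^{-2})$. Thus $F=\operatorname{Op}(q)+O(\varepsilon)$.

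Now replace $l$ by $\theta(\eta\omega)l$, where $\hat\theta\in C_c^\infty$ and $\theta(0)=1$. This mollifies $u$ in time, and (H3) holds for small $\eta>0$. As $\eta\to0$, the corresponding operators (10) converge to $F$ by dominated convergence. The identity $\hat C(\tau)=\Omega(\tau)\mathcal I(F)$ for $\tau>r\varepsilon$ therefore passes to the limit, and Step 3 applies unchanged.

## Appendix. The Lemma from the textbook calculus

We use the following standard statement [8, Chs. 4, 9, 14], [9, App. E]. If $p,p_1,\dots,p_n\in S^m$ and $a\in S^{m'}$, then each of
$$\operatorname{Op}(p_1)\cdots\operatorname{Op}(p_n)\operatorname{Op}(a)-\operatorname{Op}(p_1\cdots p_na),\qquad
\tfrac i\varepsilon[\operatorname{Op}(p),\operatorname{Op}(a)]-\operatorname{Op}(\{p,a\})$$
equals $\varepsilon B$, where $B$ is pseudodifferential of order $nm+m'$ (with $n=1$ for the commutator). That is, the Weyl symbols of $B$ in charts are bounded in $S^{nm+m'}$, and its kernel is $O(\varepsilon^\infty)$ away from the diagonal. Each bound involves finitely many seminorms of the symbols and finitely many derivatives of the cutoffs and transition maps. The bounds are therefore uniform over $X$.

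**Proof of (b) and (c), with any number of factors.** Writing $a=\sum\chi_j^2a$, we may assume that $a$ is supported over a single $U_j$. Take $m'=-nm-d-1$. Since $|\xi|$ is bounded on $\Sigma$, each $S^{m'}$ seminorm of $a$ is bounded by $C|a|_N$ for some $N$.

The kernel of $B$ is supported within a bounded distance of $U_j\times U_j$, and its local symbols are bounded by $C|a|_N\langle\xi\rangle^{-d-1}$. Plancherel's identity $\|b^w\|_2=\|b\|_{L^2}$, together with the off-diagonal bound, gives $\|B\|_2\le C|a|_N$.

For plain Weyl quantization on $\mathbb R^d$, use the composition theorem with weights [8, Thm. 4.18]. Give $a$ the weight $\langle x-x_j\rangle^{-d-1}\langle\xi\rangle^{m'}$, where $x_j$ is the centre of $U_j$. The symbol of $B$ is then bounded by $C|a|_N\langle x-x_j\rangle^{-d-1}\langle\xi\rangle^{-d-1}$, with the same conclusion.

**Proof of (a).** For plain Weyl quantization this is Plancherel's identity. In general, $\operatorname{Op}(a)$ has kernel $\sum_j\chi_j(x)\chi_j(y)W_j(x,y)$, where $W_j$ is the Weyl kernel of $a\mathbf 1_{T^*U_j}$. The Cauchy–Schwarz inequality and Plancherel's identity give
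$$\|\operatorname{Op}(a)\|_2^2\le\sum_j\|a\|^2_{L^2(T^*U_j)}\le C\|a\|_{L^2}^2 .$$
For the limit, integrate the kernel of $\operatorname{Op}(\bar a)\operatorname{Op}(a)=\operatorname{Op}(|a|^2)+\varepsilon B$ over the diagonal. Since $\sum\chi_j^2=1$ and the local symbols of $B$ are integrable, we obtain $\|\operatorname{Op}(a)\|_2^2=\|a\|_{L^2}^2+O(\varepsilon)$ for fixed $a$. ∎
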